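\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{\textsc{One--mode optical tomograms: the optimal check of multi--mode Robertson relations and the limits of state reconstruction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The least numbers of one--mode tomograms and of homodyne settings that allow a check of the Robertson uncertainty relations are found, for every order and every number of modes. The state itself is shown to be out of reach: for any finite family of modes, obtained by arbitrary symplectic transformations, there are orthogonal pure states with identical tomograms. The same holds for complete tomograms of subsystems containing up to half of the modes.
\end{abstract}

\section{Introduction}

Some years ago Man'ko, Marmo, Simoni and Ventriglia \cite{MMSV} showed how the two--mode Robertson relation \cite{Rob} can be tested with a single homodyne detector. Their data are the optical tomograms of the six modes $a$, $b$, $(a\pm b)/\sqrt2$, $(a\pm\mathrm ib)/\sqrt2$ used in the experiment \cite{DAuria}. They also argued that these tomograms fix all higher moments, hence the state, and that suitable symplectically transformed modes do the same for any multi--mode field.

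One detector does suffice if a continuum of modes is scanned \cite{DSK}, and sampling formulae for the moments are available \cite{Fiurasek}. The dispersion matrix of $N$ modes is measured at present with $N(2N+1)$ single--detector settings \cite{Roh}. For two modes, the phase--independent coherences of order $r$ follow from photon counting behind $(r+1)^2$ passive devices \cite{Schilling}.

For arbitrary mixed states, Kiukas and Schultz \cite{KS} proved that the measured directions must be dense in phase space. Their argument does not apply to pure states. After partial results \cite{CHST,AJ}, Fang and Hou \cite{FH} have just proved that finitely many quadratures never determine all pure states of one mode.

This leaves room for the scheme of \cite{MMSV} on pure states. Each tomogram contains a continuum of quadratures and gives a whole reduced density operator. That is a function of two real variables, just like a two--mode wave function.

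Our purpose is to find exactly how far finitely many one--mode tomograms can go. For $N$ modes, the check of the Robertson relation of order $r$ needs $\binom{N+r-1}{r}^2$ passive modes and $\binom{2N+2r-1}{2r}$ settings, and one explicit scheme attains both numbers. In particular, the six modes above fail at the fourth moments. Our main result is that no finite family of modes determines all pure states, even if squeezing is allowed and both outputs of every two--mode device are recorded.

Sections 2 and 3 recall the uncertainty relations and the properties of marginals. The optimal check is derived in section 4. State reconstruction is treated in section 5, where it is reduced to a correction step, proved in sections 6 and 7. Section 8 collects the results and the open points.

\section{Multi--mode uncertainty relations}

Let $N\ge2$. For $\xi\in\mathbb R^{2N}$ we write
\begin{equation}
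X_\xi=\xi\cdot(Q_1,P_1,\dots,Q_N,P_N),\qquad [X_\xi,X_{\xi'}]=\mathrm i\sigma(\xi,\xi'),\qquad D(\xi)=e^{\mathrm iX_\xi}.
\end{equation}
By the Robertson relation of order $r$ we mean the condition \cite{SM}
\begin{equation}
\langle f^\dagger f\rangle\ge0\quad\text{for all polynomials $f$ of degree at most $r$ in the quadratures.}\label{rob}
\end{equation}
For $r=1$ this is the usual matrix inequality. The inequality for cubic moments in \cite{MMSV} is one instance of $r=2$.

Relation (\ref{rob}) involves only the symmetrically ordered moments up to order $2r$, which are the coefficients of the homogeneous polynomials, or forms, $\xi\mapsto\langle X_\xi^d\rangle$, $d\le2r$. Through Weyl symbols it also makes sense for a classical probability density on phase space, and then it may fail. A check of (\ref{rob}) has to exclude such densities.

\section{Tomograms and marginals}

A \emph{subsystem} is a nonzero proper subspace $V\subset\mathbb R^{2N}$ on which $\sigma$ is nondegenerate. It is a \emph{mode} if $\dim V=2$. With the symplectic complement $W=V^\sigma$, the Hilbert space factorizes as $\mathcal H_V\otimes\mathcal H_W$. The tomogram of $V$ is the collection of the distributions of $X_\xi$, $\xi\in V$, and is equivalent to the reduced density operator on $\mathcal H_V$. A \emph{setting} is a single quadrature.

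For a pair of vectors we define the marginal
\begin{equation}
R_V(a,b)=\mathrm{Tr}_W|a\rangle\langle b|,\qquad \|R_V(a,b)\|_1\le\|a\|\,\|b\|,\label{cont}
\end{equation}
where $\|\cdot\|_1$ is the trace norm. We call $\|a\|^2+\|b\|^2$ the \emph{weight} of the pair. Three elementary properties will be used.

First, $R_V(D(\xi)a,D(\xi)b)=\tau(\xi)R_V(a,b)$, where $\tau(\xi)$ is conjugation by the displacement operator of the $V$--component of $\xi$. These maps satisfy $\tau(\xi)\tau(\xi')=\tau(\xi+\xi')$ and are trivial for $\xi\in W$. For different displacements,
\begin{equation}
\|R_V(D(\xi)a,D(\xi')b)\|_1\to0\quad\text{as }\mathrm{dist}(\xi-\xi',V)\to\infty.\label{decay}
\end{equation}
Indeed, for product vectors the norm is proportional to the modulus of a matrix element of a displacement operator on $\mathcal H_W$, which vanishes at infinity. The general case follows by density from (\ref{cont}).

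Second, let $\Pi$ be a projection on $\mathcal H_V$. We call $\|(1-\Pi)a\|^2+\|\Pi b\|^2$ the \emph{leak} of $(a,b)$ with respect to $\Pi$, and say that $\Pi$ \emph{separates} the pair if the leak is zero. From $R_W(a,b)=R_W((1-\Pi)a,b)+R_W(a,\Pi b)$ one gets
\begin{equation}
\|R_W(a,b)\|_1^2\le\text{weight}\times\text{leak}.\label{leak}
\end{equation}
Conversely, if $R_W(a,b)=0$, the Schmidt decompositions show that the supports of $a$ and $b$ in $\mathcal H_V$ are orthogonal. Then some $\Pi$ separates the pair.

Third, let $x=\sum s_i|\phi_i\rangle\langle\psi_i|$ be the singular value decomposition of a trace class operator on $\mathcal H_V$. With orthonormal $\chi_i\in\mathcal H_W$, put $a=\sum\sqrt{s_i}\,\phi_i\otimes\chi_i$ and $b=\sum\sqrt{s_i}\,\psi_i\otimes\chi_i$. This \emph{minimal pair} has marginal $x$ and weight $2\|x\|_1$. It is separated by $\Pi$ whenever $x=\Pi x(1-\Pi)$.

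\section{Measuring highest moments with the fewest tomograms}

Call a set $\Xi$ of settings \emph{complete in degree $d$} if no nonzero form of degree $d$ vanishes on it. Multiplying by linear forms, one sees that it is then complete in lower degrees too. Hence a set complete in degree $2r$ gives, by linear inversion, all the moments in (\ref{rob}).

Nothing less is enough. \emph{If $\Xi$ is not complete in degree $2r$, there is a probability density which violates (\ref{rob}) and has, for every $\xi\in\Xi$, exactly the distribution of a fixed pure Gaussian state.}

To see this, let the real form $h\neq0$ of degree $2r$ vanish on $\Xi$. Choose $\xi,\xi'$ with $h(\xi)\ne0$ and $\sigma(\xi,\xi')=1$, and put $c=(sX_\xi+\mathrm is^{-1}X_{\xi'})/\sqrt2$. Let $F_0$ be the normalized Wigner function of a pure Gaussian state annihilated by $c$. If $\gamma$ is a smooth probability density of compact support, then
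\begin{equation}
F_t=F_0+t\,h(\partial)\gamma
\end{equation}
is a probability density for small $|t|$. The Fourier transform of the added term vanishes on the lines through $\Xi$, so the measured distributions do not depend on $t$. Integration by parts shows that moments of order below $2r$ are unchanged, and that
\begin{equation}
\langle c^{\dagger r}c^r\rangle=t\,2^{-r}(2r)!\left[s^{2r}h(\xi)+O(s^{2r-4})\right].
\end{equation}
For large $s$ and one sign of $t$ this is negative, as claimed.

We now count. Identify $\xi$ with $z\in\mathbb C^N$ through $X_z=(c_z+c_z^\dagger)/\sqrt2$, where $c_z=\sum z_ja_j$ is a combination of the annihilation operators. The \emph{passive} modes, produced by beam splitters and phase shifters, are the complex lines, and the local oscillator phase acts by $z\mapsto e^{\mathrm i\theta}z$. A form of degree $d$ splits into parts $h_p$ of degree $p$ in $z$ and $d-p$ in $\bar z$:
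\begin{equation}
h(e^{\mathrm i\theta}z)=\sum_{p=0}^de^{\mathrm i(2p-d)\theta}h_p(z).\label{split}
\end{equation}
The number of coefficients of $h_p$ is
\begin{equation}
\kappa_p=\binom{N-1+p}{p}\binom{N-1+d-p}{d-p}.
\end{equation}
This sequence is symmetric and log--concave, so it is largest at $p=\lfloor d/2\rfloor$. On fewer than $\kappa_p$ passive modes some nonzero $h_p$ vanishes, together with its real and imaginary parts. A complete set therefore needs at least $\kappa_{\lfloor d/2\rfloor}$ passive modes. By dimension, it also needs $\sum_p\kappa_p=\binom{2N+d-1}{d}$ settings.

Both bounds can be met at once. Let $\omega_1=1$, and let $\omega_2,\dots,\omega_N$ be Gaussian integers whose squared moduli are distinct odd primes, such as $2+\mathrm i,3+2\mathrm i,4+\mathrm i,\dots$. As in sparse interpolation \cite{BT}, take the geometric progression of modes
\begin{equation}
z^{(k)}=(\omega_1^k,\dots,\omega_N^k),\qquad k=1,\dots,\kappa_{\lfloor d/2\rfloor},
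\end{equation}
whose normalization is irrelevant. In mode $k$ use $\ell_k=\#\{p:\kappa_p\ge k\}$ phases, distinct modulo $\pi$. This makes $\sum_k\ell_k=\sum_p\kappa_p$ settings.

By unique factorization, the numbers $\omega^\alpha\bar\omega^\beta$ with $|\alpha|=p$, $|\beta|=d-p$ are distinct. By the Vandermonde determinant, an $h_p$ vanishing at $z^{(1)},\dots,z^{(\kappa_p)}$ is thus zero. Now let $h$ vanish on all the settings, and assume inductively that every $h_p$ vanishes at $z^{(1)},\dots,z^{(k-1)}$. The parts with $\kappa_p<k$ are then zero. The other indices $p$ are $\ell_k$ consecutive integers, so (\ref{split}) at the $\ell_k$ phases gives $h_p(z^{(k)})=0$ for them as well. At the end of the induction $h=0$.

We have obtained the first result. \emph{To check the Robertson relation of order $r$ for $N$ modes,}
\begin{equation}
\binom{N+r-1}{r}^2\ \text{\emph{passive modes and}}\ \binom{2N+2r-1}{2r}\ \text{\emph{settings}}\label{count}
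\end{equation}
\emph{are each necessary, and together sufficient.}

Squeezing can save modes. A theorem of Hartshorne and Hirschowitz \cite{HH} states that $m$ general lines in $\mathbb P^q$, $q\ge3$, impose $\min\{m(d+1),\binom{q+d}{d}\}$ independent conditions on forms of degree $d$. Modes are Zariski dense among the lines of $\mathbb P^{2N-1}$, and each imposes at most $d+1$ conditions. So the least number of arbitrary modes is $\lceil\binom{2N+2r-1}{2r}/(2r+1)\rceil$.

For $N=2$ and $r=1$, the four modes and ten settings actually used in \cite{MMSV} are thus optimal. For $r=2$ one needs nine passive modes, or seven with squeezing. The failure of the six modes is visible on the states $(|2,0\rangle\pm\mathrm i|0,2\rangle)/\sqrt2$, for which $\langle a^{\dagger2}b^2\rangle=\pm\mathrm i$. Their reduced states in a passive mode with $|z|=1$ are diagonal in photon number, and are fixed by $\langle c_z^\dagger c_z\rangle=1$ and $\langle c_z^{\dagger2}c_z^2\rangle=|z_1^2\pm\mathrm iz_2^2|^2$. In each of the six modes the sign drops out.

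\section{State reconstruction}

Can a better finite family of modes determine the state, at least when it is known to be pure?

For passive modes a short argument excludes this. In the complement of each measured mode choose a passive mode $c_j$, and take $v=|0\rangle$, $u\propto\prod_jc_j^\dagger|0\rangle$. Displacements of the $j$--th measured mode commute with $c_j^\dagger$, so their matrix elements between $v$ and $u$ vanish. This argument needs a common vacuum, which squeezed modes in general do not have.

The answer is nevertheless negative in general. Let $\mathcal F$ be a finite nonempty family of subsystems such that
\begin{equation}
U,V\in\mathcal F,\quad V^\sigma\subset U\quad\Longrightarrow\quad V^\sigma=U.\label{hyp}
\end{equation}
By dimension, (\ref{hyp}) holds for \emph{every} family of subsystems with at most $N/2$ modes each, and in particular for every family of modes. The main result is the following.

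\medskip\noindent\emph{For every unit vector $f$ and every $\delta>0$ there are orthonormal vectors $u,v$ such that $\|u-f\|<\delta$ and}
\begin{equation}
R_V(u,v)=0\quad\text{\emph{for all} }V\in\mathcal F.\label{main}
\end{equation}

It follows that the tomograms of $\alpha u+\beta v$ depend only on $|\alpha|$ and $|\beta|$. The orthogonal states $(u\pm v)/\sqrt2$ cannot be told from each other or from their mixture. Taking $\beta$ small, one sees that the undetermined pure states are dense.

The proof repairs one marginal at a time, at a cost proportional to the square root of its defect, and starts from two distant wave packets. This outer scheme, in the spirit of Nash \cite{Nash}, is the one used by Fang and Hou \cite{FH}. Their repair acts on a probability density through an oscillating sign. Here a whole operator must be cancelled, and the repair is different.

If $V\subset U$, then $R_V$ is a partial trace of $R_U$. So we may assume that no member of $\mathcal F$ contains another. For $\mathcal G\subset\mathcal F$ put
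\begin{equation}
E_{\mathcal G}(u,v)=\sum_{U\in\mathcal G}\|R_U(u,v)\|_1 .
\end{equation}
The distance of two pairs is the larger of the distances of their components, and $C$ denotes constants depending only on $|\mathcal F|$. The next two sections prove the \emph{correction step}:

\medskip\noindent\emph{Let $V\in\mathcal F\setminus\mathcal G$, $\|u\|,\|v\|\le2$, $E_{\mathcal G}(u,v)=0$ and $\epsilon=\|R_V(u,v)\|_1$. Within distance $C\sqrt\epsilon$ of $(u,v)$ there are pairs with arbitrarily small $E_{\mathcal G\cup\{V\}}$.}
\medskip

Let us deduce (\ref{main}). Call $\mathcal G$ \emph{stable} if, for every $\delta>0$, all pairs in the unit ball with $E_{\mathcal G}$ below some positive threshold lie within $\delta$ of a pair with $E_{\mathcal G}=0$. The empty family is stable.

Let $\mathcal G$ be stable and $\mathcal G'=\mathcal G\cup\{V\}$. Given a pair with small $E_{\mathcal G'}$, move it slightly to make $E_{\mathcal G}$ vanish. By (\ref{cont}), $R_V$ stays small. Then apply the correction step, and rescale into the unit ball. Thus for each $\delta$ there is a threshold for $E_{\mathcal G'}$, below which a pair lies within $\delta$ of pairs in the unit ball with arbitrarily small $E_{\mathcal G'}$. Apply this with $\delta/2,\delta/4,\dots$, each time bringing $E_{\mathcal G'}$ below the next threshold and letting it tend to zero. The pairs converge to one with $E_{\mathcal G'}=0$. So $\mathcal G'$ is stable, and by induction $\mathcal F$ is stable.

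Finally, take $\xi$ outside all members of $\mathcal F$. By (\ref{decay}), $E_{\mathcal F}(f,D(t\xi)f)\to0$ as $t\to\infty$. Hence there are solutions of (\ref{main}) as close as we wish to such pairs. They satisfy $\langle v|u\rangle=\mathrm{Tr}\,R_V(u,v)=0$, and it remains only to normalize them.

\section{Correction of one marginal}

We keep the notation of the correction step, with $\epsilon>0$. Put $W=V^\sigma$ and $e=R_V(u,v)$, and fix a tolerance $0<\eta\le\min(\epsilon,1)$. Let $U_1,\dots,U_n$ be the members of $\mathcal G$ other than $W$.

By (\ref{hyp}) no $U_j$ contains $W$, so there is a nonzero $w\in W$ outside all the $U_j$. No $U_j$ contains $V$ either, so $U_j^\sigma$ lies neither in $V$ nor in $W$. Choose $\xi_j\in U_j^\sigma$ outside $V\cup W$, and such that $\xi_j\in U_k$ only when $U_j^\sigma\subset U_k$. Real parameters will be called generic if they avoid a suitable finite union of hyperplanes.

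\medskip\noindent\emph{Cubes.} The first construction is a wave function version of the switching components of discrete tomography \cite{Lorentz}. Let $\zeta_j=\lambda t_j\xi_j+h_j$, with generic $t_j$ and fixed $h_j\in U_j^\sigma$. The \emph{cube} over $(a,b)$ is the pair
\begin{equation}
a^\zeta=\prod_{j=1}^n(1+D(\zeta_j))\,a,\qquad b^\zeta=\prod_{j=1}^n(1-D(\zeta_j))\,b,
\end{equation}
with both products in the same order. The terms of the expansion, labelled by $S\subset\{1,\dots,n\}$, are its \emph{vertices}. As $\lambda\to\infty$ one has, in trace norm,
\begin{equation}
R_V(a^\zeta,b^\zeta)=\prod_j(1-\tau(\zeta_j))R_V(a,b)+o(1),\qquad R_{U_k}(a^\zeta,b^\zeta)=o(1).\label{cube}
\end{equation}

Indeed, by (\ref{decay}) and genericity, the term $(S,S')$ survives in the marginal of a subsystem only if that subsystem contains all $\xi_j$ with $j\in S\triangle S'$. For $V$ this forces $S=S'$, which gives the first formula. For $U_k$ it forces $k\notin S\triangle S'$. It also forces $D(\zeta_j)$ to commute with $D(\zeta_k)$ for all $j\in S\triangle S'$. Consider a surviving term with $k\in S\cap S'$, and move $D(\zeta_k)$ to the far left. This produces the same phase in both vectors, and the operator then disappears under the trace over $U_k^\sigma$. So the term cancels the one labelled $(S\setminus\{k\},S'\setminus\{k\})$.

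\medskip\noindent\emph{Spread sums.} Given pairs $(a_m,b_m)$, $m=0,\dots,M$, set
\begin{equation}
a=\sum_mD(msw)a_m,\qquad b=\sum_mD(msw)b_m .\label{spread}
\end{equation}
Since $w$ lies in none of $V,U_1,\dots,U_n$, formula (\ref{decay}) gives for $s\to\infty$
\begin{equation}
R_V(a,b)\to\sum_mR_V(a_m,b_m),\qquad \limsup\|R_{U_k}(a,b)\|_1\le\sum_m\|R_{U_k}(a_m,b_m)\|_1 .
\end{equation}
The summands become orthogonal, also after an operator on $\mathcal H_V$ is applied. Hence weights add in the limit, and so do leaks with respect to a fixed $\Pi$.

\medskip\noindent\emph{Averaging.} For each $j$ there is a finite convex combination $T_j$ of maps $\tau(h)$, $h\in U_j^\sigma$, with
\begin{equation}
\|T_je\|_1<\eta.\label{av}
\end{equation}
To prove it, let $\Gamma_h$ be conjugation by $D(h)$ on the full Hilbert space. A bounded operator annihilating, under the trace pairing, all $G-\Gamma_hG$ with $G$ of trace class and $h\in U_j^\sigma$, commutes with these $D(h)$. So it acts on $\mathcal H_{U_j}$ only, and it annihilates $|u\rangle\langle v|$ because $R_{U_j}(u,v)=0$. By the Hahn--Banach theorem, $|u\rangle\langle v|$ is within $\eta/2$ of a finite sum $\sum_i(G_i-\Gamma_{h_i}G_i)$. The average $\prod_i\big(L^{-1}\sum_{l=1}^L\Gamma_{lh_i}\big)$ reduces that sum to $O(1/L)$. Tracing over $W$ gives (\ref{av}).

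\medskip
Now we combine the three tools. The maps $\tau$ commute, so (\ref{av}) gives
\begin{equation}
\Big\|\prod_j\big(1-\tau(\lambda t_j\xi_j)T_j\big)e-e\Big\|_1\le2^n\eta .
\end{equation}
The product is a convex combination $\sum_{m=1}^Mp_m\prod_j(1-\tau(\zeta_{mj}))$, with $\zeta_{mj}$ of the form used in (\ref{cube}). Let $(a_m,b_m)$ be the corresponding cube over the minimal pair of $-p_me$. Put $(a_0,b_0)=(u,v)$ and $x_m=R_V(a_m,b_m)$. For large $\lambda$,
\begin{equation}
\begin{gathered}
\Big\|\sum_{m\ge0}x_m\Big\|_1+\sum_{m\ge0}\sum_k\|R_{U_k}(a_m,b_m)\|_1\le C\eta,\\
\sum_{m\ge1}\big(\|a_m\|^2+\|b_m\|^2\big)\le C\epsilon .
\end{gathered}\label{list}
\end{equation}
If $W\notin\mathcal G$, the spread sum (\ref{spread}) with large $s$ proves the correction step.

\section{Complementary marginals}

It remains to treat $W\in\mathcal G$, which occurs when both outputs of a device are measured. The cross terms of (\ref{spread}) now survive in $R_W$. By (\ref{leak}) they are harmless if one projection nearly separates all the summands. We shall replace the list (\ref{list}) by one with this property.

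\medskip\noindent\emph{Preparation.} Since $R_W(u,v)=0$, some projection separates $(u,v)$, and hence also the minimal pair of $e$. Truncate the Schmidt decompositions of these four vectors, with errors at most $\eta$, before forming the cubes. This preserves separation and (\ref{list}). Because $\xi_j\notin W$, the finite--dimensional supports in $\mathcal H_V$ of different vertices of a cube become orthogonal as $\lambda\to\infty$. So a change of size $o(1)$ makes each cube exactly separated. We make this change and fix a large $\lambda$.

We may thus assume (\ref{list}), with all $a_m,b_m$ in $\mathcal K\otimes\mathcal H_W$ for a finite--dimensional $\mathcal K\subset\mathcal H_V$, and with $(a_m,b_m)$ separated by a projection $\Pi_m$ in $\mathcal K$. Then
\begin{equation}
\sum_{m\ge0}\|x_m\|_1\le C\epsilon,\qquad Z_mx_mZ_m=-x_m,\qquad Z_m=2\Pi_m-1\ \text{ on }\mathcal K.\label{odd}
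\end{equation}
Let $g_m$ be the minimal pair of $x_m$. It is also separated by $\Pi_m$.

\medskip\noindent\emph{A network.} Take $\mathcal K'\subset\mathcal H_V$ orthogonal to $\mathcal K$ and of the same dimension. For a unitary map $J:\mathcal K\to\mathcal K'$ and a pair $g=(\alpha,\beta)$ in $\mathcal K\otimes\mathcal H_W$ with marginal $x$, define
\begin{equation}
L_1^Jg=((1+J)\alpha,(1-J)\beta),\qquad L_2^Jg=(-J\alpha,\beta),\qquad L_3^Jg=(\alpha,J\beta).
\end{equation}
The three marginals depend linearly on $x$, have norm at most $2\|x\|_1$, and add up to $x-JxJ^\dagger$. The pairs are separated by the projections $\Pi_1^J,\Pi_2^J,\Pi_3^J$ onto $(1+J)\mathcal K$, $\mathcal K'$ and $\mathcal K$, \emph{which do not depend on $g$}. For $x=x_m$, the unwanted term $JxJ^\dagger$ changes sign when $J$ is replaced by $JZ_m$. It can therefore be removed by an average over $J$.

Divide the compact set of maps $J$ into finitely many Borel cells $\Omega_k$ of diameter at most $\eta$ in operator norm. Let $\pi_k$ be their Haar probabilities, and choose $J_k\in\Omega_k$. Let $\pi_{mkl}$ be the probability that $J\in\Omega_k$ and $JZ_m\in\Omega_l$. By invariance of the measure,
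\begin{equation}
\sum_l\pi_{mkl}=\sum_l\pi_{mlk}=\pi_k,\qquad \|J_l-J_kZ_m\|\le2\eta\ \text{ if }\pi_{mkl}>0.\label{haar}
\end{equation}

Form a directed graph with three kinds of nodes $\nu$, each with a projection $\Pi_\nu$:
\begin{itemize}
\item the nodes $m=0,\dots,M$, with $\Pi_m$;
\item the nodes $(m,k,l)$ for which $\pi_{mkl}>0$, with $\Pi_m+J_k\Pi_mJ_k^\dagger$;
\item the nodes $(k,i)$, $i=1,2,3$, with $\Pi_i^{J_k}$.
\end{itemize}
Each edge carries a pair, and the edges are
\begin{equation}
\begin{aligned}
m\to(m,k,l):&\quad\sqrt{\pi_{mkl}}\;g_m,\\
(m,k,l)\to(k,i):&\quad\sqrt{\pi_{mkl}/2}\;L_i^{J_k}g_m,\\
(m,k,l)\to(l,i):&\quad\sqrt{\pi_{mkl}/2}\;L_i^{J_l}g_m .
\end{aligned}
\end{equation}
This network has three properties.

(i) The total weight of the edges is at most $C\epsilon$, by (\ref{odd}) and (\ref{haar}).

(ii) The leaks of all edges, with respect to the projections at both ends, add up to at most $C\eta^2$. In fact only an edge of the third type leaks, and only at its starting node. There (\ref{haar}) allows one to replace $J_l$ by $J_kZ_m$, for which the leak is zero.

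(iii) The marginals nearly balance. Let $\Delta_\nu$ be the sum of the marginals $R_V$ entering $\nu$, minus the sum of those leaving it, plus $x_m$ if $\nu=m$. Then $\sum_\nu\|\Delta_\nu\|_1\le C\eta$. Indeed $\Delta_m=0$, while
\begin{equation}
\Delta_{(m,k,l)}=\tfrac12\pi_{mkl}\big(J_kx_mJ_k^\dagger+J_lx_mJ_l^\dagger\big)
\end{equation}
has norm at most $2\eta\pi_{mkl}\|x_m\|_1$ by (\ref{odd}) and (\ref{haar}). Finally $\|\Delta_{(k,i)}\|_1\le2\pi_k\|\sum_mx_m\|_1$, by linearity and because the sums in (\ref{haar}) do not depend on $m$.

\medskip\noindent\emph{Placement in phase space.} We now send different nodes to distant regions, where their projections cannot conflict. Take a new large parameter $\mu$ and generic numbers $t_{\nu j}$ for $\nu\ne0$. Put
\begin{equation}
\tau_{\nu j}=\tau(\mu t_{\nu j}\xi_j),\qquad A_\nu=1-\prod_j(1-\tau_{\nu j}),\qquad A_0=1 .
\end{equation}
The new list consists of the following pairs.

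(a) The pair $(a_0,b_0)$ and, for $m\ge1$ and $S\ne\emptyset$, the pair $(a_m,(-1)^{|S|+1}b_m)$ displaced by $\mu\sum_{j\in S}t_{mj}\xi_j$. Their marginals add up to $\sum_{m\ge0}A_mx_m$.

(b) For an edge $0\to\nu'$ carrying $(\alpha,\beta)$, the cube over $(\alpha,-\beta)$ with $\zeta_j=\mu t_{\nu'j}\xi_j$.

(c) For any other edge $\nu\to\nu'$, one displaced cube over its pair for each term of the telescoping identity
\begin{equation}
A_{\nu'}-A_\nu=\sum_{k=1}^n(\tau_{\nu'k}-\tau_{\nu k})\prod_{j<k}(1-\tau_{\nu'j})\prod_{j>k}(1-\tau_{\nu j}).
\end{equation}
The $k$--th cube has $\zeta_k=\mu(t_{\nu k}-t_{\nu'k})\xi_k$, the other $\zeta_j$ as indicated by the products, and is displaced as a whole by $\mu t_{\nu'k}\xi_k$.

By (\ref{cube}), an edge $\nu\to\nu'$ with marginal $x$ contributes $(A_{\nu'}-A_\nu)x+o(1)$ in both cases (b) and (c). So the marginals $R_V$ of the new list add up to $\sum_\nu A_\nu\Delta_\nu+o(1)$, whose norm is at most $C\eta+o(1)$ by (iii). The norms of its marginals $R_{U_k}$ add up to at most $C\eta+o(1)$, by (\ref{cube}) and (\ref{list}). Its total weight, without $(a_0,b_0)$, is at most $C\epsilon$ by (i) and (\ref{list}).

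It remains to find the common projection. Up to phases, each pair in (a) and each vertex in (b), (c) is a fixed pair in $(\mathcal K\oplus\mathcal K')\otimes\mathcal H_W$ displaced by a vector
\begin{equation}
\mu\sum_{j\in S}t_{\nu_jj}\,\xi_j .\label{address}
\end{equation}
Here every $\nu_j$ is an end of the edge concerned, or is $m$ itself in case (a). Call the set $\{(\nu_j,j):j\in S\}$ the \emph{address}. The empty address occurs only for $(a_0,b_0)$ and for edges leaving the node $0$.

To each address assign one of the nodes $\nu$ occurring in it, with $\nu=0$ for the empty address, and displace $\Pi_\nu$ by (\ref{address}). Let $\Pi$ project onto the sum of the ranges of these finitely many projections. Since $\xi_j\notin W$ and the $t_{\nu j}$ are generic, the $V$--components of (\ref{address}) for different addresses move infinitely far apart as $\mu\to\infty$. The corresponding copies of $\mathcal K\oplus\mathcal K'$ become orthogonal. On each copy, $\Pi$ therefore acts as the assigned projection, up to $o(1)$.

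Everything placed at an address comes from an edge incident to the assigned node, or is $(a_m,\pm b_m)$ with $m$ that node. By (ii), the total leak of the list with respect to $\Pi$ is thus at most $C\eta^2+o(1)$.

Fix a large $\mu$, and then form the spread sum (\ref{spread}) of the new list with large $s$, leaving $(a_0,b_0)$ undisplaced. The resulting pair lies within $C\sqrt\epsilon$ of $(u,v)$. Its marginals $R_V$ and $R_{U_k}$ have norm at most $C\eta$, and by (\ref{leak}) so does $R_W$. As $\eta$ is arbitrary and $C$ does not depend on it, this proves the correction step, and with it (\ref{main}).

\section{Conclusions}

Let us collect what has been established. The check of the uncertainty relations by one--mode tomograms extends to every order and every number of modes, at the exact cost (\ref{count}). With fewer data, a classical density violating the relation can imitate a Gaussian quantum state perfectly. The count concerns exact data, and the scheme has not been optimized against statistical noise.

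The passage from moments to the state is impossible with finitely many modes. Whatever symplectic devices are used, a dense set of pure states stays undetermined, and some orthogonal states give identical data. A countable family of modes with dense union does determine every state \cite{KS}, so the least sufficient number of one--mode tomograms is countably infinite, for pure and mixed states alike.

Two points remain open. For squeezed modes our construction gives no bound on the energy of the states. It also does not cover families in which one subsystem strictly contains the complement of another, which requires a subsystem with more than half of the modes.

\end{document}
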